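\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\pg}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}

\title{On infinite global fields with almost bounded residue degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct infinite unramified extensions of global fields in which every prime $\pg$ has residue degree $O(2^{\log^*\N\pg})$, where $\log^*$ is the iterated logarithm, and in which $x^{1-o(1)}$ primes of norm at most $x$ have bounded residue degree. A slower growth in a tower of $2$-extensions would improve Newman's lower bound in the restricted Burnside problem. The limit zeta functions of these fields have a singularity at a real point $s\geq\frac14$. These results are unconditional.
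\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with a question of Ihara \cite{Ih}: how many primes can have small residue degree in an infinite unramified extension of a global field? These primes make up the Euler product of the limit zeta function of Tsfasman and Vl\u{a}du\c{t} \cite{TV}. Lebacque and Zykin \cite{LZ} pointed out that the half-plane in which this function is analytic governs the error term in the generalized Brauer--Siegel theorem. We show that nearly all primes, on the logarithmic scale, can have bounded residue degree, and that the remaining degrees can grow extremely slowly.

Let $K$ be a number field (NF) or a function field with constant field $\bbF_r$ (FF). A prime is a non-archimedean place, and $\pi_K(x)$ counts the primes of norm at most $x$. We write $g_K$ for the genus, which in the NF case means $\log\sqrt{|D_K|}$. We denote by $\log_{(k)}$ the $k$-th iterate of the natural logarithm, with $\log_{(0)}x=x$, and by $\log^*x$ the number of times one must apply $\log_2$ to $x$ to reach a value $\leq1$. Implied constants may depend on $K$ and on the infinite extensions under consideration. The Generalized Riemann Hypothesis (GRH) is assumed only where it is named.

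We call $L/K$ a \emph{tower} if it is an infinite Galois pro-$2$ extension which is unramified outside a finite set of places, is tamely ramified, and in the FF case has constant field $\bbF_r$. Its finite subextensions $M/K$ satisfy $g_M\ll[M:K]$. Let $f_L(\pg)$ be the residue degree of $\pg$ in $L/K$, which is a power of $2$ or $\infty$, and put
$$\pi_L(x;f)=|\{\pg : \N\pg\leq x,\ f_L(\pg)\leq f\}|.$$

We say that a pro-$2$ group, or a tower with this Galois group, is \emph{Golod--Shafarevich} if the group has a minimal presentation with $d\geq3$ generators and $\rho<d^2/4$ relations. Standard examples (see \cite[Chapter 11]{Ko} and \cite[\S2.7]{NX}) are:
\begin{itemize}
\item the $2$-class field tower of $\bbQ(\sqrt{-30030})$;
\item the maximal pro-$2$ extension of $\bbQ$ unramified outside $\{3,5,7,11,13,\infty\}$;
\item the maximal unramified pro-$2$ extension, split at a given rational place, of a function field whose class group has $2$-rank at least $5$.
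\end{itemize}

Our main results are the following.

\begin{theorem}[NF, FF]\label{all}
Every Golod--Shafarevich tower $L_0/K$ contains a tower $L/K$ such that, for all primes $\pg$ of $K$,
$$f_L(\pg)\ll 2^{\log^*\N\pg}.$$
\end{theorem}

\begin{theorem}[NF, FF]\label{many}
The tower $L$ in theorem \ref{all} can be chosen so that, for every $\epsilon>0$:
\begin{enumerate}
\item for each $k\geq1$ and all sufficiently large $x$,
$$\pi_L(x;2^{k+3})\geq\frac{\pi_K(x)}{(\log_{(k)}x)^{\epsilon}};$$
in the FF case, and in the NF case under GRH, this also holds for $k=0$;
\item $\pi_L(x;4)\geq x^{1-\epsilon}$ for an unbounded set of $x$.
\end{enumerate}
\end{theorem}

Let us compare these statements with earlier work. Ihara proved, under GRH in the NF case, that
$$\sum_{\pg}\frac{\log\N\pg}{\N\pg^{f_L(\pg)/2}-1}<\infty$$
in an infinite unramified Galois extension, and asked whether the sum can have infinitely many non-zero terms. Lebacque \cite{Leb} constructed infinite global fields in which any given finite set of invariants is non-zero. Hajir, Maire and Ramakrishna \cite{HMR}, building on work of Wilson \cite{Wi}, answered Ihara's question: they obtained towers with infinitely many split primes, and towers in which every $f_L(\pg)$ is finite. They impose relations deep enough to preserve one fixed Golod--Shafarevich inequality. Carried out quantitatively, this gives $f_L(\pg)\ll\log\N\pg$. Theorem \ref{all} replaces the logarithm by a function growing more slowly than each of its iterates. Theorem \ref{many} reaches the largest possible exponent of $x$.

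The rate in theorem \ref{all} has a group-theoretic meaning. Let $B(d,e)$ be the largest finite group with $d$ generators and exponent dividing $e$. For $e$ a power of $2$ it exists by a theorem of Zelmanov \cite{Ze}.

\begin{theorem}[NF, FF]\label{burnside}
Let $L/K$ be any tower whose group has $d$ generators and in which all residue degrees are finite. Put $e(x)=\max_{\N\pg\leq x}f_L(\pg)$. Then
$$|B(d,e(x))|\gg\log x.$$
In particular $e(x)$ is unbounded. If $\liminf e(x)/2^{\log^*x}=0$, then $\log^*|B(d,2^k)|-k$ is not bounded above as $k\to\infty$.
\end{theorem}

Newman's lower bound for $|B(d,2^k)|$ is a tower of exponentials of height $k$ (see \cite{VZ}), and we know of no bound whose height exceeds $k+O(1)$. Any improvement of the order of growth in theorem \ref{all} would supply one.

We now turn to zeta functions. Let $\Phi_q(M)$ be the number of primes of $M$ of norm $q$. The Tsfasman--Vl\u{a}du\c{t} invariants of $L$ are the limits $\phi_q=\lim\Phi_q(M)/g_M$, taken along finite subextensions exhausting $L$. Its limit zeta function is
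$$\zeta_L(s)=\prod_q(1-q^{-s})^{-\phi_q}.$$
Let $\sigma_L$ be the abscissa of convergence of this product. The basic inequality of \cite{TV} gives $\sigma_L\leq\frac12$, and the generalized Brauer--Siegel theorem identifies $\log\zeta_L(1)$ with the limit of $g_M^{-1}\log\mathrm{Res}_{s=1}\zeta_M(s)$, both under GRH in the NF case.

\begin{corollary}[NF, FF]\label{zeta}
For the tower $L$ of theorem \ref{many} we have $\sigma_L\geq\frac14$, and $\zeta_L(s)$ is singular at $s=\sigma_L$. For $\delta>\frac14$ both of the estimates
$$\sum_{q>N}\phi_q\log\frac{q}{q-1}=O(N^{-\frac12-\delta}),\qquad \sum_{q>N}\frac{\phi_q\log q}{\sqrt q-1}=O(N^{-\delta})$$
are false.
\end{corollary}

Thus the saving $\delta$ considered in \cite[Theorem 3 and Corollary 2]{LZ} cannot exceed $\frac14$ in general. We have not been able to close the gap between $\frac14$ and $\frac12$; see remark \ref{gap}.

We prove theorems \ref{all} and \ref{many} in sections \ref{secall} and \ref{secmany}. The idea is to prove a new weighted Golod--Shafarevich inequality at each step of the Frattini series, instead of preserving the original one. Weight functions, the weighted Schreier formula and the contraction of weights are due to Ershov and Jaikin-Zapirain \cite{EJ}; see also \cite{Er}. Our contribution is their quantitative iteration, theorem \ref{group}, and its arithmetic use. Residually finite torsion groups with comparably slow growth of element orders were constructed by Petschick \cite{Pe}, using actions on trees. Theorem \ref{burnside} and the corollary are proved in section \ref{seclast}.

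\section{Proof of theorem \ref{all}}\label{secall}

Subgroups are always closed, and $\Phi(U)$ denotes the Frattini subgroup of a pro-$2$ group $U$. It contains all squares, and a surjection $U\to U'$ maps $\Phi(U)$ onto $\Phi(U')$. Our main tool is the following statement.

\begin{theorem}\label{group}
Let $G$ be a Golod--Shafarevich pro-$2$ group. There are an open normal subgroup $U_0$ and a real number $N_0$, which may be taken arbitrarily large, such that the sequences
$$U_{j+1}=\Phi(U_j),\qquad N_{j+1}=2^{N_j^2/4}$$
have the following properties:
\begin{enumerate}
\item $[G:U_j]=N_j^{o(1)}$ as $j\to\infty$;
\item for any subsets $S_j\subset U_{j+2}$ with $|S_j|\leq N_j$ $(j\geq0)$, the quotient of $G$ by the normal closure of $\bigcup_jS_j$ is infinite.
\end{enumerate}
\end{theorem}

\subsection{Weight functions}
Let $F$ be a free pro-$2$ group with finite basis $X$. The algebra $\Lambda=\bbF_2[[F]]$ is the ring of non-commutative power series in the variables $x-1$, $x\in X$. Assign to each $x\in X$ a weight in $(0,1)$, and to each monomial the product of the weights of its letters. For $a\in\Lambda$ let $w(a)$ be the largest weight of a monomial occurring in $a$, with $w(0)=0$. We call $W(f)=w(f-1)$ a \emph{weight function} on $F$ with basis $X$. For a finite set $R\subset F$ we put $W(R)=\sum_{f\in R}W(f)$.

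With $[f,g]=f^{-1}g^{-1}fg$ we have
$$W(fg^{\pm1})\leq\max(W(f),W(g)),\quad W([f,g])\leq W(f)W(g),\quad W(f^2)\leq W(f)^2.$$
We also use two elementary facts.

\begin{itemize}
\item[(A)] The linear part of $f-1$ is the sum of the $x-1$ over those $x\in X$ which occur in $f$ modulo $\Phi(F)$. So $W(f)\geq W(x)$ for each such $x$, and the linear part vanishes if $f\in\Phi(F)$.
\item[(B)] Call a continuous function $\|\cdot\|:\Lambda\to[0,1]$ a \emph{norm} if $\|0\|=0$, $\|a+b\|\leq\max(\|a\|,\|b\|)$ and $\|ab\|\leq\|a\|\|b\|$. Then $w$ is a norm, and every norm with $\|x-1\|\leq W(x)$ for all $x\in X$ satisfies $\|\cdot\|\leq w$. This is clear on finite sums of monomials, and follows in general by continuity.
\end{itemize}

A \emph{weighted presentation} of a group $U$ consists of $F$, $X$, $W$ as above and a finite set $R\subset F$ such that $U$ is the quotient of $F$ by the normal closure of $R$. Its \emph{deficiency} is $W(X)-W(R)-1$.

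\subsection{Subgroups of index two}
The next lemma is a case of the weighted Schreier formula of \cite{EJ}. For the prime $2$ it has a short direct proof.

\begin{lemma}\label{schreier}
Let $H\subset F$ have index $2$ and let $\tau=\min\{W(f):f\notin H\}$. Then $W|_H$ is a weight function on $H$, with a basis $Y$ such that
$$W(Y)-1=(1+\tau)(W(X)-1).$$
For every finite $R\subset H$ there is a finite $R'\subset H$ with $W(R')\leq(1+\tau)W(R)$ whose normal closure in $H$ equals the normal closure of $R$ in $F$.
\end{lemma}

\begin{proof}
Choose $x\in X\setminus H$ of least weight. By (A) we have $W(x)=\tau$. Replace every other $y\in X\setminus H$ by $yx$, and give it the weight $W(y)$. By (B), applied in both directions, this does not change $w$. So we may assume that $X\setminus\{x\}\subset H$.

Write $a^x=x^{-1}ax$. By Schreier's theorem $H$ is free on $x^2$ and the elements $y,y^x$ with $y\in X\setminus\{x\}$. Hence it is free on the set $Y$ formed by $x^2$ and the elements $y,[y,x]$. Give these the weights $\tau^2$, $W(y)$, $\tau W(y)$. Their sum is $(1+\tau)W(X)-\tau$, as required. Let $v$ be the resulting norm on $A=\bbF_2[[H]]$. By (B) we have $w\leq v$ on $A$, and we must prove the opposite inequality.

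Put $\partial a=a^x-a$. We claim that
\begin{equation}\label{der}
v(\partial a)\leq\tau v(a)\qquad(a\in A).
\end{equation}
For $a=h-1$ with $h\in Y$ this asks that $v(h^{-1}h^x-1)\leq\tau v(h-1)$. It is clear for $h=x^2$ and $h=y$. For $h=[y,x]$ we have $y^{x^2}=yhh^x$, so $h^{-1}h^x=h^{-2}[y,x^2]$ and $v(h^{-1}h^x-1)\leq\tau^2W(y)$. The rule $\partial(ab)=(\partial a)b^x+a\,\partial b$ extends (\ref{der}) to monomials, and then it holds on all of $A$.

Let $u=x-1$. Then $\Lambda=A\oplus uA$, and we set $\|a+ub\|=\max(v(a),\tau v(b))$. Since $au=ua^x+\partial a$ and $u^2=x^2-1\in A$, we get
$$(a+ub)(a'+ub')=\bigl(aa'+(\partial a)b'+u^2b^xb'\bigr)+u\bigl(a^xb'+ba'+(\partial b)b'\bigr).$$
Together with (\ref{der}) and $v(u^2)=\tau^2$, this shows that $\|\cdot\|$ is a norm. It takes the value $W(z)$ at $z-1$ for every $z\in X$. By (B) we have $\|\cdot\|\leq w$, so $v\leq w$ on $A$.

For the last assertion take $R'=R\cup\{[f,x]:f\in R\}$.
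\end{proof}

Suppose that $H$ is an open normal subgroup of $F$, reached by a chain of subgroups each of index $2$ in the preceding one. Let $\tau_1,\tau_2,\dots$ be the numbers attached to the steps by lemma \ref{schreier}, and let $I=\prod(1+\tau_i)$. By iteration, the conclusions of the lemma hold for $H$ with $I$ in place of $1+\tau$. Note that $I\geq2^{\sum\tau_i}$, because $1+\tau\geq2^\tau$ on $[0,1]$.

\subsection{The Frattini step}

\begin{lemma}\label{frattini}
Take a weighted presentation of $U$ of deficiency at least $\Delta$, and let $H\subset F$ be the preimage of $\Phi(U)$. There is a chain from $F$ to $H$ with $\sum\tau_i\geq\Delta+1$. In particular $[U:\Phi(U)]\geq I\geq2^{\Delta+1}$.
\end{lemma}

\begin{proof}
List $X$ as $x_1,\dots,x_n$ in order of non-increasing weight. Let $H_i$ be generated by $H$ and $x_{i+1},\dots,x_n$, so that $H_0=F$ and $H_n=H$. Let $J$ be the set of $i$ with $H_{i-1}=H_i$. For $i\notin J$ the index is $2$. Every element outside $H_i$ involves one of $x_1,\dots,x_i$ modulo $\Phi(F)$, so by (A) this step has $\tau\geq W(x_i)$. It remains to show that $\sum_{i\in J}W(x_i)\leq W(R)$.

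Fix $t>0$ and let $m$ be the number of $x_i$ of weight greater than $t$. The vector space $F/H_m$ has dimension $m-|J\cap[1,m]|$. It is the quotient of $\bbF_2^m$ by the images of the elements of $R$, and by (A) those of weight at most $t$ have zero image. Therefore
$$|\{i\in J:W(x_i)>t\}|\leq|\{f\in R:W(f)>t\}|.$$
Integrating over $t$ finishes the proof.
\end{proof}

So passing to the Frattini subgroup exponentiates the deficiency. We spend a part of this gain on new relations.

\begin{lemma}\label{step}
Suppose that $U$ has a weighted presentation of deficiency at least $\Delta\geq2$. Put $s=2^{\Delta/2}$. Let $S\subset\Phi(\Phi(U))$ have at most $s$ elements, and let $Z$ be its normal closure in $U$. Then $\Phi(U)/Z$ has a weighted presentation of deficiency at least $s$.
\end{lemma}

\begin{proof}
Take $H$ and the chain from lemma \ref{frattini}, so that $I\geq2s^2$. Lift $S$ to a subset of $\Phi(H)$ of the same size. This subset has weight at most $s$. Applying lemma \ref{schreier} along the chain, to $R$ and to the lift of $S$, we obtain a basis $Y$ of $H$ and finite sets $R',S'\subset H$ with
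$$W(Y)-W(R')\geq I\Delta,\qquad W(S')\leq Is,$$
such that $R'\cup S'$ is a set of relations for $\Phi(U)/Z$. Since $\Phi(H)$ is normal in $F$, we have $S'\subset\Phi(H)$.

Put $c=2s/\Delta\geq1$, and let $W'$ be the weight function on $H$ with $W'(y)=W(y)/c$ for $y\in Y$. The weight of a monomial of degree $m$ is divided by $c^m$. Thus $W'\leq W/c$ on $H$, and by (A) $W'\leq W/c^2$ on $\Phi(H)$. It follows that
$$W'(Y)-W'(R')-W'(S')-1\geq\frac{I\Delta}{c}-\frac{Is}{c^2}-1=\frac{I\Delta^2}{4s}-1\geq2s-1\geq s.\qedhere$$
\end{proof}

\subsection{The first subgroup}

\begin{lemma}\label{start}
Let $G$ be Golod--Shafarevich. There are arbitrarily large $\Delta$ for which some open normal subgroup $U$ of index at most $2^{\Delta/4}$ has a weighted presentation of deficiency at least $\Delta$.
\end{lemma}

\begin{proof}
Take a minimal presentation, with $|X|=d$, $R\subset\Phi(F)$ and $|R|=\rho$. The polynomial $P(t)=1-dt+\rho t^2$ is negative at $2/d<1$. Choose $0<t_0<t_1<1$ with $P(t_0)<0$ and $P(t_1)<0$. Give every generator the weight $t_1$. The deficiency is then at least $-P(t_1)>0$.

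The subgroups $F_n=\{f:W(f)\leq t_1^n\}$ form the Zassenhaus filtration of $F$. Let $G_n$ be their images in $G$ and write $[G_n:G_{n+1}]=2^{c_n}$, so that $c_n\leq d^n$. By Jennings' theorem, the Hilbert series of $\bbF_2[[G]]$ for the powers of the augmentation ideal is $h(t)=\prod_n(1+t^n)^{c_n}$. The Golod--Shafarevich inequality states that $P(t)h(t)\geq1$ at every $t\in(0,1)$ where $h$ converges (see \cite{Er} or \cite[Chapter 7]{Ko}). Hence $\sum c_nt_0^n=\infty$, and $c_n\geq t_0^{-n}/n^2$ for infinitely many $n$.

For such an $n$ take $U=G_{n+1}$. Reach its preimage in $F$ by a chain passing through the preimage of $G_n$. All subgroups of this chain contain $F_{n+1}$, so each of the last $c_n$ steps has $\tau\geq t_1^n$. Thus $U$ has a weighted presentation of deficiency at least
$$\Delta=-P(t_1)\,2^{(t_1/t_0)^n/n^2}.$$
On the other hand $\log_2[G:U]\leq2d^n$, which is less than $\Delta/4$ for large $n$.
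\end{proof}

\subsection{Proof of theorem \ref{group}}
Take $U_0$ and $\Delta_0$ from lemma \ref{start}, with $N_0=2^{\Delta_0/4}\geq4(d+1)$. Put $\Delta_{j+1}=2^{\Delta_j/2}$. Then $N_j=2^{\Delta_j/4}$ and $\Delta_{j+1}=N_j^2$ for all $j$.

Let $m_j=[G:U_j]$, so that $m_0\leq N_0$. The group $U_j$ is generated by at most $dm_j$ elements. If $m_j\leq N_j$, it follows that
$$\log_2m_{j+1}\leq(d+1)m_j\leq\frac{4(d+1)}{N_j}\log_2N_{j+1}.$$
By induction $m_j\leq N_j$ for all $j$, and the same inequality gives (1).

For (2), let $Z_j$ be the normal closure of $S_0\cup\dots\cup S_{j-1}$ in $G$, and let $V_j=U_jZ_j/Z_j$. We claim that $V_j$ has a weighted presentation of deficiency at least $\Delta_j$. This holds for $j=0$. Assume it for $j$. Conjugate $S_j$ by a set of coset representatives of $G/U_j$, and let $T$ be the image of the resulting set in $V_j$. Then
$$T\subset\Phi(\Phi(V_j)),\qquad |T|\leq m_jN_j\leq2^{\Delta_j/2}.$$
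The normal closure of $T$ in $V_j$ is $Z_{j+1}/Z_j$, and the quotient of $\Phi(V_j)=U_{j+1}Z_j/Z_j$ by it is $V_{j+1}$. Lemma \ref{step} gives the claim for $j+1$.

For each $j$, all the sets $S_i$ lie in the normal subgroup $U_{j+1}Z_j$. By lemma \ref{frattini} its index in $G$ is at least $[V_j:\Phi(V_j)]\geq2^{\Delta_j}$, which tends to infinity. \qed

\subsection{The choice of the relations}\label{choice}
Apply theorem \ref{group} to $G=\Gal(L_0/K)$ and put $x_j=N_j^{1/2}$. Since $\pi_K(x)\ll x$, we can take $N_0$ so large that for all $j$
\begin{equation}\label{sizes}
2\pi_K(x_j)+1\leq N_j,\qquad x_{j+1}=2^{x_j^4/8}\geq e^{x_j}.
\end{equation}

For each prime $\pg$ fix an element $\sigma_\pg\in G$ of a decomposition group at $\pg$ which induces the Frobenius automorphism of the residue field. Let $a_j(\pg)$ be its order modulo $U_{j+2}$, and put
$$S_j^0=\{\sigma_\pg^{a_j(\pg)}:\N\pg\leq x_j\}\subset U_{j+2}.$$
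Let $S_j$ be any sets with $S_j^0\subset S_j\subset U_{j+2}$ and $|S_j|\leq N_j$. By (\ref{sizes}) we may take $S_j=S_j^0$. Let $L$ be the fixed field of the normal closure of $\bigcup S_j$. By theorem \ref{group} it is a tower, and by construction
\begin{equation}\label{frozen}
f_L(\pg)\leq a_j(\pg)\qquad\text{whenever }\N\pg\leq x_j.
\end{equation}

Given $\pg$, take the least $j$ with $\N\pg\leq x_j$. By (\ref{sizes}) we have $j\leq\log^*\N\pg$. Squaring maps $U_i$ into $U_{i+1}$, so $a_j(\pg)\leq[G:U_0]\,2^{j+2}$. This proves theorem \ref{all}. \qed

\begin{remark}
The elements of $S_j^0$ are only known to have depth $\gg2^j$ in the Zassenhaus filtration. The original Golod--Shafarevich inequality has room for $\exp(O(2^j))$ relations of depth $2^j$, whereas $N_j$ is a tower of exponentials of height $j$. This accounts for the difference between $\log\N\pg$ and $2^{\log^*\N\pg}$.
\end{remark}

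\section{Proof of theorem \ref{many}}\label{secmany}

We need the Chebotarev theorem uniformly along a tower.

\begin{lemma}\label{cheb}
Fix a tower over $K$, and let $M/K$ be a Galois subextension of finite degree $n$.
\begin{enumerate}
\item If $x$ exceeds a bound depending only on the tower and $n\leq(\log x)^{1/4}$, then at least $\pi_K(x)/(2n)$ primes of norm at most $x$ split completely in $M$. In the FF case, or under GRH, it is enough that $n\leq x^{1/4}$.
\item Every conjugacy class of $\Gal(M/K)$ is the Frobenius class of a prime $\pg$, unramified in $M$, with $\log\N\pg\ll n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $g_M\ll n$. In the FF case the extension is geometric. By \cite[Proposition 6.4.8]{FJ}, the number of unramified primes of degree $m$ with Frobenius class $C$ is
$$\frac{|C|}{n}\cdot\frac{r^m}{m}+O(|C|\,r^{m/2}).$$
Both assertions follow.

In the NF case, (2) follows from the bound $\N\pg\leq2|D_M|^{A}$ of \cite[Theorem 1.1]{LMO}, where $A$ is absolute. Under GRH the number of split primes is $\mathrm{Li}(x)/n+O(\sqrt x\log x)$ by \cite[Th\'eor\`eme 4]{Se}, which gives (1).

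Without GRH, \cite[Theorem 1.3]{LO} shows that for $\log x\geq10[M:\bbQ]\log^2|D_M|$ this number differs from $\mathrm{Li}(x)/n$ by at most
$$\frac{\mathrm{Li}(x^\beta)}{n}+O\left(x\exp\left(-c\sqrt{\frac{\log x}{[M:\bbQ]}}\right)\right).$$
Here $c>0$ is absolute, and the first term is present only if $\zeta_M$ has an exceptional zero $\beta$, which is then real and simple. For $n\leq(\log x)^{1/4}$ and large $x$ the condition on $x$ holds, and the second term is $o(\mathrm{Li}(x)/n)$. By \cite[Theorem 3]{St}, a real simple zero of $\zeta_M$ is a zero of $\zeta_{M'}$ for some $K\subset M'\subset M$ with $[M':K]\leq2$. The tower contains only finitely many such fields $M'$. So $\beta$ is bounded away from $1$, and the first term is $o(\mathrm{Li}(x)/n)$ as well.
\end{proof}

We keep the notation of section \ref{choice}, and let $K_i\subset L_0$ be the fixed field of $U_i$.

\subsection{The estimate for all $x$}
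Part (1) holds for every choice of the sets $S_j$ allowed in section \ref{choice}. Fix $k\geq0$. For large $x$ define $j$ by $x_{j-1}<x\leq x_j$, and put $i=j-1-k$.

If $\N\pg\leq x$ and $\pg$ splits completely in $K_i$, then $\sigma_\pg\in U_i$. Hence $a_j(\pg)\leq2^{j+2-i}=2^{k+3}$, and $f_L(\pg)\leq2^{k+3}$ by (\ref{frozen}).

By (\ref{sizes}) we have $x_i\leq\log_{(k)}x$. Theorem \ref{group} therefore gives
$$[K_i:K]=x_i^{o(1)}\leq(\log_{(k)}x)^{o(1)}.$$
Lemma \ref{cheb} applies to $K_i$ if $k\geq1$, and also if $k=0$ in the FF case or under GRH. It yields $\pi_L(x;2^{k+3})\geq\pi_K(x)/(2[K_i:K])$, which proves (1).

\subsection{Residue degree four}
To reach degree $4$ in the same way we would need many primes of norm at most $x_j$ to split in $K_j$. This lies outside the unconditional range of lemma \ref{cheb}. Instead we find a coset of $U_j$ containing many Frobenius elements, and make it trivial by one further relation.

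For $i=2,3,\dots$ choose integers $j(i)>i$, strictly increasing in $i$, so large that for $j=j(i)$:
\begin{itemize}
\item at least $x_j^{1-1/i}$ primes of norm at most $x_j$ split completely in $K_i$;
\item $[G:U_j]\leq x_j^{1/i}$.
\end{itemize}
This is possible by the Chebotarev theorem for the fixed field $K_i$ and by theorem \ref{group}. By the pigeonhole principle there are an element $\gamma_i\in U_i$ and a set $P_i$ of at least $x_j^{1-2/i}$ primes of norm at most $x_j$ such that $\sigma_\pg\in\gamma_iU_j$ for all $\pg\in P_i$.

Form the sets $S_j$ by enlarging the sets $S_j^0$ as follows. For each $i\geq2$, add $\gamma_i\in U_i$ to $S_{i-2}$, and add the elements
$$(\gamma_i^{-1}\sigma_\pg)^4\in U_{j(i)+2}\qquad(\pg\in P_i)$$
to $S_{j(i)}$. Then $S_j\subset U_{j+2}$ and $|S_j|\leq2\pi_K(x_j)+1\leq N_j$ for all $j$. So the corresponding field $L$ is a tower satisfying theorem \ref{all} and part (1).

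In $\Gal(L/K)$ we have $\gamma_i=1$, and hence $\sigma_\pg^4=1$ for $\pg\in P_i$. Thus $\pi_L(x;4)\geq x^{1-2/i}$ for $x=x_{j(i)}$. This proves (2). \qed

\section{Proof of theorem \ref{burnside} and of the corollary}\label{seclast}

\begin{proof}[Proof of theorem \ref{burnside}]
An infinite pro-$2$ group has an open normal subgroup of index $2^m$ for every $m$. By lemma \ref{cheb}(2), for large $x$ we can therefore choose a Galois subextension $M/K$ of degree $n\gg\log x$ in which every conjugacy class is the Frobenius class of a prime of norm at most $x$. The order of that Frobenius element divides $f_L(\pg)$, and hence divides $e(x)$. So $\Gal(M/K)$ has $d$ generators and exponent dividing $e(x)$, and $n\leq|B(d,e(x))|$.

Writing $e(x)=2^k$, we get $\log^*|B(d,2^k)|-k\geq\log^*x-k-O(1)$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of corollary \ref{zeta}]
Let $M$ run through an increasing sequence of finite Galois subextensions exhausting $L$. For large $M$, a given prime $\pg$ unramified in $L$ has exactly $[M:K]/f_L(\pg)$ primes above it, each of norm $\N\pg^{f_L(\pg)}$. In the FF case this forces $g_M\to\infty$, by the Weil bound. The ratio $g_M/[M:K]$ in the NF case, and $(g_M-1)/[M:K]$ in the FF case, is non-decreasing, bounded and eventually positive. So $\lambda=\lim[M:K]/g_M$ exists and lies in $(0,\infty)$. It follows that
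$$\sum_{q\leq x^4}\phi_q\geq\frac\lambda4\,\pi_L(x;4)-O(1).$$
By theorem \ref{many}(2),
\begin{equation}\label{growth}
\limsup_{N\to\infty}\frac{\log\sum_{q\leq N}\phi_q}{\log N}\geq\frac14.
\end{equation}

Thus $\sum\phi_qq^{-s}$ diverges for real $s<\frac14$. It converges for $s>1$, being at most $\lambda\sum_\pg\N\pg^{-s}$. Hence $\frac14\leq\sigma_L\leq1$. The product $\zeta_L(s)$ expands into a Dirichlet series with non-negative coefficients and the same abscissa of convergence. By Landau's theorem it is singular at $\sigma_L$.

Either estimate in the corollary implies $\sum_{N<q\leq2N}\phi_q\ll N^{\frac12-\delta}$. For $\delta>\frac14$ this contradicts (\ref{growth}).
\end{proof}

\begin{remark}\label{gap}
Theorem 3 of \cite{LZ} amounts to the strict inequality $\sigma_L<\frac12$ for every asymptotically exact family. The argument given there uses positivity of the coefficients to pass from convergence at $s=\frac12$ to convergence slightly to the left. Landau's theorem allows this step only when the sum is already known to be holomorphic at $\frac12$. We therefore regard the strict inequality as open, and we have not used it.

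Primes of residue degree at least $4$ contribute an absolutely convergent product for $\mathrm{Re}\,s>\frac14$, so corollary \ref{zeta} is the most that they can give. If theorem \ref{many}(2) held with $2$ in place of $4$, we would get $\sigma_L\geq\frac12$. Our method does not reach this case. It uses one squaring to pass to $\Phi(U)$, where the deficiency is large, and a second one to make the new relations quadratic.
\end{remark}

\end{document}
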